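# Identification of Dependent Competing Risks with Unknown Transformations without Conditions at Zero Duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the competing risks model of Heckman and Honoré (1989) is nonparametrically identified if nothing is assumed about its limiting behavior at zero duration. The transformations of the latent failure times, the regression functions, and the joint error distribution are all unknown. With two risks, the model is identified up to location and scale if and only if there is no open set of covariate values on which the observed odds of the two causes depend on duration alone or on covariates alone. Neither an exclusion restriction nor a large support is needed. With any number of risks and an analytic error distribution, the transformations are always identified, on any interval of durations, and either of two verifiable rank conditions identifies the remaining objects. In particular, the two-risk mixed proportional hazards model is identified without any moment condition on the frailties unless the time and the cause of failure are conditionally independent.

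## 1 Introduction

> *We establish conditions under which access to regressors overturns the nonidentification theorem of Cox and Tsiatis for both proportional and accelerated failure time models.*
> — Heckman and Honoré (1989, p. 325)

Competing risks models describe spells that can end in several ways, such as unemployment ending in a job or in withdrawal from the labor force. Only the first exit is observed. Cox (1962) and Tsiatis (1975) showed that such data cannot reveal the dependence among the latent failure times, and the bounds available without further assumptions are wide (Peterson, 1976).

Heckman and Honoré (1989) restored identification by using covariates. Their argument first recovers the covariate effects from the limit of the cause-specific densities as duration tends to zero. This requires a restriction on the tail of the unobserved error distribution, and their later steps require covariate effects with full support. Abbring and van den Berg (2003) removed the support condition for mixed proportional hazards, but kept the limit, which they justify by finite frailty means. Lee and Lewbel (2013) avoided both requirements when the transformation of time is known to be the logarithm. To our knowledge, it has remained open whether the general model is identified without a condition at zero. The recent account in Tedesco (2026) still lists such a condition as the price of this approach.

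This paper answers the question for two risks, the case studied by Heckman and Honoré, with a condition that is both necessary and sufficient. Let $\rho(t,x)$ be the odds that a failure at time $t$, given covariates $x$, is due to the second cause. Theorem 1 shows that the model is identified exactly when there is no open set of covariate values on which $\rho$ is a function of $t$ alone or of $x$ alone. The condition involves only observables, and the covariates may be confined to an arbitrarily small open set.

The proof has three steps. First, we eliminate the error distribution by comparing the covariate derivatives of the survival function with the cause-specific densities. The resulting functional equation identifies the transformations. Second, we recover the regression functions from a linear system. Third, whenever the condition fails, we construct a different model that generates the same data.

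We then allow any number of risks. If the error survivor function is analytic, as it is in every mixed proportional hazards model, Theorem 2 identifies the transformations on any interval of durations, with no exceptional case. The argument is constructive: at each date, the ratios of the second to the first derivatives of the transformations solve linear equations with observable coefficients. A topological lemma shows that the solution is unique.

These results extend to competing risks the conclusion of Ridder (1990) that, with a single risk, the finite-mean assumption of Elbers and Ridder (1982) serves as a normalization. They also complement work that obtains identification from parametric copulas and margins (Czado and Van Keilegom, 2023) or from exclusion restrictions (Hiabu, Lo, and Wilke, 2025; Shih, Lo, and Wilke, 2026; Tedesco, 2026).

Subsection 2.1 sets out the model and Subsection 2.2 works through an example. Subsection 2.3 treats two risks and Subsection 2.4 treats many. Subsection 2.5 applies the results to frailty models, and Subsection 2.6 compares them with earlier approaches. Section 3 discusses limitations. The Appendix proves two lemmas.

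## 2 Identification

### 2.1 Setting

There are $J\ge2$ latent failure times, generated by

$$H_j(T_j)=g_j(X)+\varepsilon_j,\qquad j=1,\dots,J. \tag{1}$$

We observe the covariates $X$, the duration $T=\min_jT_j$, and the cause $D=\arg\min_jT_j$. Let $\mathcal X\subset\mathbb R^d$ be a nonempty, open, connected subset of the support of $X$. Write $H$ and $g$ for the vectors with components $H_j$ and $g_j$, and define

$$S(u):=\Pr(\varepsilon_1>u_1,\dots,\varepsilon_J>u_J),\qquad P_j(u):=-\partial S(u)/\partial u_j .$$

Setting $H_j=\log\Lambda_j$ and $g_j=-\log\phi_j$ gives the form used by Heckman and Honoré, in which the joint survivor function of the latent times is an unknown function of the products $\Lambda_j(t_j)\phi_j(x)$. A variable in a subscript denotes differentiation, so $g_x$ is the $J\times d$ Jacobian of $g$.

**Assumption 1.** (a) The vector $\varepsilon\in\mathbb R^J$ is independent of $X$, and $S$ is twice continuously differentiable with $P_j>0$ for all $j$. (b) Each $H_j$ is a twice continuously differentiable map of $(0,\infty)$ onto $\mathbb R$ with $H_j'>0$. (c) The function $g$ is continuously differentiable on $\mathcal X$.

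A *structure* is any triple $(H,g,S)$ satisfying Assumption 1. The next assumption is imposed on the true structure only.

**Assumption 2.** The open set $\mathcal X_0:=\{x\in\mathcal X:\operatorname{rank}g_x(x)=J\}$ is dense in $\mathcal X$.

Assumption 2 holds, for example, if $g_j(x)=x^\top\beta_j$ with linearly independent $\beta_j$. Every covariate may affect every risk. We will repeatedly use the fact that $g$ is an open map on $\mathcal X_0$.

The data determine the survival function $G(t,x):=\Pr(T>t\mid X=x)$ and the cause-specific densities $f_j(t,x):=\partial\Pr(T\le t,D=j\mid X=x)/\partial t$. For a continuously differentiable joint survivor function of the latent times, $f_j$ is minus its $j$th partial derivative on the diagonal, and ties have probability zero (Tsiatis, 1975). Hence

$$G(t,x)=S\big(H(t)-g(x)\big),\qquad f_j(t,x)=H_j'(t)\,P_j\big(H(t)-g(x)\big). \tag{2}$$

Differentiating the first equation in $x$ and substituting the second eliminates $S$:

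$$\nabla_xG(t,x)=\sum_{j=1}^J\frac{f_j(t,x)}{H_j'(t)}\,\nabla g_j(x). \tag{3}$$

For constants $a_j>0$, $c_j$, and $d_j$, the change of location and scale

$$(H_j,\;g_j,\;\varepsilon_j)\mapsto(a_jH_j+c_j,\;a_jg_j+d_j,\;a_j\varepsilon_j+c_j-d_j) \tag{4}$$

leaves the latent times unchanged. Let $I\subset(0,\infty)$ be an open interval. We call the true structure *identified on $I$* if every structure that generates the same $(G,f_1,\dots,f_J)$ on $I\times\mathcal X$ has, after a change of the form (4), the same $H$ on $I$ and the same $g$ on $\mathcal X$. When $I=(0,\infty)$, we simply say *identified*.

By (2), identification on $I$ determines $S$ on the open set $\{H(t)-g(x):t\in I,\ x\in\mathcal X_0\}$. It determines $S$ everywhere if $g(\mathcal X)=\mathbb R^J$, or if $S$ is known to be analytic.

### 2.2 Identification in a Parametric Example: Positive Stable Frailty

Let $J=2$ and $S(u)=\exp\{-(e^{u_1}+e^{u_2})^\kappa\}$ with $0<\kappa\le1$. The risks are independent if $\kappa=1$. Otherwise they share a positive stable frailty, whose mean is infinite. The observables are

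$$-\log G=(\Lambda_1\phi_1+\Lambda_2\phi_2)^\kappa,\qquad \frac{f_2}{f_1}=\frac{\Lambda_2'\phi_2}{\Lambda_1'\phi_1}.$$

Suppose first that $\Lambda_2/\Lambda_1$ differs at two dates $s$ and $t$. The odds $f_2/f_1$ reveal $r:=\phi_2/\phi_1$ up to a constant factor, and

$$\frac{\log G(t,x)}{\log G(s,x)}=\left(\frac{\Lambda_1(t)+\Lambda_2(t)\,r}{\Lambda_1(s)+\Lambda_2(s)\,r}\right)^{\kappa}.$$

Exactly one positive power of this expression is a fractional linear function of $r$, so $\kappa$ is identified. The time derivative of $(-\log G)^{1/\kappa}$ and the odds then give each $\Lambda_j'\phi_j$. No limit has been taken.

Suppose instead that $\Lambda_1=\Lambda_2=\Lambda$, so that the odds do not depend on $t$. The same data are then generated by independent risks with integrated baseline hazard $\Lambda^\kappa$ and covariate effects $\phi_j(\phi_1+\phi_2)^{\kappa-1}$. The data say nothing about $\kappa$, and a finite-mean assumption would simply select independence.

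The next subsection shows that the behavior of the odds decides identification in general.

### 2.3 Nonparametric Identification with Two Risks

Let $J=2$, and define the observed odds

$$\rho(t,x):=\frac{f_2(t,x)}{f_1(t,x)}=\frac{\Pr(D=2\mid T=t,X=x)}{\Pr(D=1\mid T=t,X=x)}.$$

**Assumption 3.** There is no nonempty open set $O\subset\mathcal X$ such that the restriction of $\rho$ to $(0,\infty)\times O$ is a function of $t$ alone or a function of $x$ alone.

The first excluded case is independence of $D$ and $X$ given $T$. The second is independence of $D$ and $T$ given $X$, a property studied without covariates by Kochar and Proschan (1991).

**Theorem 1.** *Let $J=2$, and suppose that Assumptions 1 and 2 hold. The structure is identified if and only if Assumption 3 holds. If Assumption 3 fails, another structure satisfying Assumptions 1 and 2 generates the same data but gives at least one latent time a different conditional distribution.*

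To prepare the proof, define for $\theta\in\mathbb R^2$

$$q(t,\theta):=\frac{P_2(H(t)-\theta)}{P_1(H(t)-\theta)},\qquad\text{so that}\qquad \rho(t,x)=\frac{H_2'(t)}{H_1'(t)}\,q(t,g(x)). \tag{5}$$

The function $q$ is positive and continuously differentiable. Since it depends on its arguments only through $H(t)-\theta$,

$$q_t+H_1'(t)\,q_{\theta_1}+H_2'(t)\,q_{\theta_2}=0. \tag{6}$$

Let $\mathcal X_1$ be the open set of $x\in\mathcal X_0$ at which $q(\cdot,g(x))$ is not constant.

**Lemma 1.** *Under Assumptions 1 and 2, the following are equivalent.*

*(i) Assumption 3 fails.*

*(ii) $\mathcal X_1$ is not dense in $\mathcal X$.*

*(iii) There is a nonempty open rectangle $\Theta\subset g(\mathcal X_0)$ such that either (A) $q$ is constant on $(0,\infty)\times\Theta$, or (B) $H_2'/H_1'$ is constant and $q_t=0$ on $(0,\infty)\times\Theta$.*

Appendix A.1 proves the lemma.

#### 2.3.1 Step 1: Identification of the Transformations

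**Proposition 1.** *Suppose that Assumption 1 holds and that $\mathcal X_1$ is nonempty. Then $H_1$ and $H_2$ are identified up to location and scale.*

*Proof.* Let $(\tilde H,\tilde g,\tilde S)$ generate the same data, and put $b_j:=H_j'/\tilde H_j'>0$. We must show that $b_1$ and $b_2$ are constant.

By the implicit function theorem, there are an open rectangle $\Theta$ and a continuously differentiable map $\sigma:\Theta\to\mathcal X_1$ with $g(\sigma(\theta))=\theta$. Let $\psi:=\tilde g\circ\sigma$ and $M_{jk}:=\partial\psi_j/\partial\theta_k$. Apply (3) to both structures along $\sigma$, and divide by $f_1/H_1'$. This gives the identity between row vectors

$$\big(1,\;q(t,\theta)\big)=\big(b_1(t),\;b_2(t)\,q(t,\theta)\big)\,M(\theta).$$

For each $\theta$, the left side spans $\mathbb R^2$ as $t$ varies. Thus $M$ has an inverse $Z$, and

$$b_1(t)=Z_{11}(\theta)+Z_{21}(\theta)\,q(t,\theta),\qquad b_2(t)=Z_{22}(\theta)+\frac{Z_{12}(\theta)}{q(t,\theta)}. \tag{7}$$

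Because $q(\cdot,\theta)$ is not constant, $Z_{21}$ vanishes everywhere if $b_1$ is constant, and nowhere otherwise. The same holds for $Z_{12}$ and $b_2$. We rule out two cases.

*Case 1: neither $b_1$ nor $b_2$ is constant.* Eliminating $q$ from (7) yields

$$b_2(t)=Z_{22}(\theta)+\frac{Z_{12}(\theta)Z_{21}(\theta)}{b_1(t)-Z_{11}(\theta)}.$$

The values of $b_1$ fill an interval. Two rational functions that agree on an interval have the same poles, residues, and value at infinity. Therefore $Z_{11}$, $Z_{22}$, and the nonzero product $Z_{12}Z_{21}$ do not depend on $\theta$. It follows that $\det Z$, $M_{11}$, $M_{22}$, and the nonzero product $M_{12}M_{21}$ are constant as well.

Now use the fact that $M$ is a Jacobian. Since $M_{11}$ is constant, $\psi_1-M_{11}\theta_1$ depends only on $\theta_2$, and hence so does $M_{12}$. Likewise, $M_{21}$ depends only on $\theta_1$. Their product is a nonzero constant, so both are constant. Thus $Z$ is constant, and (7) shows that $q$ does not depend on $\theta$. By (6), $q_t=0$, which contradicts $\sigma(\Theta)\subset\mathcal X_1$.

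*Case 2: exactly one is constant.* By symmetry, let it be $b_2$. Then $Z_{12}=0$ and $Z_{22}=b_2$, so $M_{12}=0$ and $M_{22}=1/b_2$. Hence $\psi_1$ and $\psi_2-\theta_2/b_2$ depend only on $\theta_1$, and so do $M$ and $Z$. By (7),

$$q(t,\theta)=\alpha(\theta_1)\,b_1(t)+\beta(\theta_1),\qquad\alpha\neq0.$$

Evaluating this at two dates with different values of $b_1$ shows that $\alpha$ and $\beta$ are continuously differentiable.

Fix $\theta_1$, and regard $b_1$ as a function of $s=H_1(t)\in\mathbb R$. Equation (6) becomes

$$\alpha\,\frac{db_1}{ds}+\alpha'\,b_1+\beta'=0,$$

a linear differential equation with constant coefficients. Its nonconstant solutions have the form $C_0+C_1s$ or $C_0+C_1e^{ks}$, with $C_1\ne0$ and $k\neq0$. Since $b_1>0$ on all of $\mathbb R$, it has the second form with $C_1>0$. Then $d\tilde H_1/ds=1/b_1$ is integrable at one end of the real line. So $\tilde H_1$ is bounded above or below, contrary to Assumption 1(b). ∎

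#### 2.3.2 Step 2: Identification of the Regression Functions

**Proposition 2.** *Suppose that Assumptions 1–3 hold. Then the structure is identified.*

*Proof.* By Lemma 1, $\mathcal X_1$ is dense. By Proposition 1 and (4), we may assume that a competing structure has $\tilde H=H$. Subtracting the two versions of (3) gives

$$\nabla(\tilde g_1-g_1)(x)+q(t,g(x))\,\nabla(\tilde g_2-g_2)(x)=0\qquad\text{for all }t.$$

Both gradients therefore vanish on $\mathcal X_1$, and by continuity on $\mathcal X$. Since $\mathcal X$ is connected, $\tilde g-g$ is constant. ∎

#### 2.3.3 Step 3: Construction of Equivalent Structures

**Proposition 3.** *Suppose that Assumptions 1 and 2 hold and that Assumption 3 fails. Then some structure $(H,\tilde g,\tilde S)$ satisfies Assumption 2, generates the same data, and has $\tilde g-g$ nonconstant.*

*Proof.* We treat the two cases in Lemma 1(iii).

*Case (A).* Let $q_0$ be the constant value of $q$, and put $\nu:=(q_0,-1)^\top$. Then $\nu^\top\nabla S=0$ on the open set $\{H(t)-\theta:t>0,\ \theta\in\Theta\}$. Differentiation gives $\nu^\top\nabla P_j=0$ on this set too.

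Choose a nonzero smooth function $\chi$ with compact support in $\Theta$. Scale it so that the map $\theta\mapsto\theta+\chi(\theta)\nu$ sends $\Theta$ into itself and has an invertible Jacobian. Since $\Theta$ is convex, (2) shows that $\tilde g:=g+\chi(g)\nu$ and $\tilde S:=S$ have the required properties.

*Case (B).* Use (4) to make $H_1=H_2$. Let $\mathcal V:=\{\theta_2-\theta_1:\theta\in\Theta\}$ and $m:=P_1+P_2$. On the strip $\{u:u_1-u_2\in\mathcal V\}$, the ratio $P_1/m$ is a continuously differentiable function $\pi(v)\in(0,1)$ of $v=u_1-u_2$.

We first show that $\pi'>0$. On the strip, the density of $\varepsilon$ satisfies

$$0\le S_{u_1u_2}=\pi'm-\pi\,m_{u_2}=\pi'm-(1-\pi)\,m_{u_1}.$$

If $\pi'(v)\le0$, both partial derivatives of $m$ are nonpositive on the line $u_1-u_2=v$. Then $s\mapsto m(s+v,s)$ is positive and nonincreasing on $\mathbb R$. This is impossible, because that function equals $-dS(s+v,s)/ds$ and so integrates to one.

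Next, choose a nonzero smooth function $\eta:\mathbb R\to[0,1/2]$ with compact support in $\mathcal V$. Define

$$e:=\begin{pmatrix}1\\-1\end{pmatrix},\quad \omega:=\begin{pmatrix}1-\pi\\-\pi\end{pmatrix},\quad \delta(v):=\int_0^v\eta(s)\,\omega(s)\,ds,\quad \Psi(u):=u-\delta(u_1-u_2),$$

where products with $\eta$ are zero outside $\mathcal V$. The map $\Psi$ sends $v$ to $v-\int_0^v\eta$, whose derivative is at least $1/2$, and it translates each line $u_1-u_2=v$. Thus $\Psi$ is a twice continuously differentiable diffeomorphism of $\mathbb R^2$. Since $e^\top\omega=1$,

$$\Psi_u=\mathrm{Id}-\eta\,\omega e^\top,\qquad \Psi_u^{-1}=\mathrm{Id}+\frac{\eta}{1-\eta}\,\omega e^\top .$$

Set $\tilde S:=S\circ\Psi^{-1}$. Because $\omega^\top\nabla S=0$ on the strip, we have for all $u$

$$\tilde S(\Psi(u))=S(u),\qquad(\nabla\tilde S)(\Psi(u))=\nabla S(u). \tag{8}$$

We check that $\tilde S$ is a survivor function. Differentiating $\omega^\top\nabla S=0$ gives $S_{uu}\,\omega=-\pi'm\,e$. Differentiating (8) gives $\tilde S_{uu}(\Psi(u))=S_{uu}(u)\Psi_u^{-1}$. Together these imply

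$$\tilde S_{u_1u_2}(\Psi(u))=S_{u_1u_2}(u)+\frac{\eta}{1-\eta}\,\pi'm\;\ge\;0 .$$

Since $\delta$ is bounded, $\tilde S$ tends to zero as either argument tends to $+\infty$, and to one as both tend to $-\infty$. Hence $\tilde S$ is the survivor function of a probability distribution. By (8), it satisfies Assumption 1(a).

Finally, let $\tilde g:=g+\delta(g_2-g_1)=-\Psi(-g)$. Then $\tilde g$ satisfies Assumption 2, and $\tilde g-g$ is not constant. Since $H(t)-\tilde g(x)=\Psi(H(t)-g(x))$, equations (2) and (8) show that the data are unchanged. ∎

*Proof of Theorem 1.* Propositions 2 and 3 give the equivalence. For the last claim, take the structure in Proposition 3. If $g_j(x)+\varepsilon_j$ and $\tilde g_j(x)+\tilde\varepsilon_j$ had the same distribution for every $x$ and $j$, then $\tilde g-g$ would be constant. ∎

### 2.4 Extension to Many Risks and Short Observation Windows

We now allow any $J\ge2$, and we use the data only on an open interval $I$ of durations. The interval may be arbitrarily short and bounded away from zero.

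**Assumption 4.** The function $S$ is real analytic on $\mathbb R^J$, and each $\varepsilon_j$ has a continuous density.

Assumption 4 concerns only the true error distribution. It places no further restriction on $H$, on $g$, or on competing structures. It holds for nondegenerate normal errors and, as shown in Subsection 2.5, for frailty models.

**Theorem 2.** *Suppose that Assumptions 1, 2, and 4 hold, and let $I\subset(0,\infty)$ be a nonempty open interval.*

*(a) Each $H_j$ is identified on $I$ up to location and scale.*

*(b) The structure is identified on $I$ if at least one of the following holds:*

- *(R1) The functions $H_1',\dots,H_J'$ are linearly independent on $I$.*
- *(R2) For some $x\in\mathcal X$, the functions $f_j(\cdot,x)/H_j'$, $j=1,\dots,J$, are linearly independent on $I$.*

*(c) If $J=2$ and both conditions fail, the structure is not identified on $I$, even among structures satisfying Assumptions 2 and 4.*

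By part (a), the data determine whether (R1) and (R2) hold.

The proof uses the map $R:=(S,\log P_1,\dots,\log P_J)^\top$ from $\mathbb R^J$ to $\mathbb R^{J+1}$. For $\lambda\in\mathbb R^J$, append one column to its Jacobian and define

$$\Delta_\lambda(u):=\det\left[\,R_u(u)\;\;\begin{pmatrix}0\\ \lambda\end{pmatrix}\right].$$

**Lemma 2.** *Suppose that Assumption 1(a) holds and that each $\varepsilon_j$ has a continuous density. For every $\lambda\ne0$, the function $\Delta_\lambda$ is not identically zero.*

Appendix A.2 proves the lemma. Under Assumption 4, $\Delta_\lambda$ is analytic, so it is nonzero on a dense open set. In particular, $R_u$ has rank $J$ on a dense open set.

*Proof of Theorem 2.* (a) Collect the observables in $w:=(G,\log f_1,\dots,\log f_J)^\top$, and put $h_j:=H_j''/H_j'$. By (2),

$$w_x=-R_u\,g_x,\qquad w_t=R_u\,H'(t)+\begin{pmatrix}0\\ h(t)\end{pmatrix}, \tag{9}$$

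where $R_u$ is evaluated at $H(t)-g(x)$.

Fix $t\in I$. At any $x$ where $w_x$ has rank $J$, let $n(t,x)=(n_0,n_1,\dots,n_J)^\top$ be a nonzero vector orthogonal to its columns. At such a point, $R_u$ and $w_x$ have the same column space, whichever structure generates the data. Hence every such structure satisfies

$$\sum_{j=1}^Jn_j(t,x)\,h_j(t)=n(t,x)^\top w_t(t,x). \tag{10}$$

Everything in (10) other than $h(t)$ is observable.

Suppose that the equations (10), indexed by $x$, have two solutions with difference $\lambda\ne0$. Take any $x\in\mathcal X_0$. If $w_x$ has rank $J$, then $(0,\lambda^\top)^\top$ is orthogonal to $n$, and so lies in the column space of $R_u$. If $w_x$ has smaller rank, then so does $R_u$, because $g_x$ is onto. In both cases $\Delta_\lambda(H(t)-g(x))=0$. Thus $\Delta_\lambda$ vanishes on the nonempty open set $H(t)-g(\mathcal X_0)$, which contradicts Lemma 2 and analyticity. Therefore (10) determines $h$ on $I$, and integration gives

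$$H_j(t)=c_j+a_j\int_{t_0}^t\exp\left(\int_{t_0}^sh_j(r)\,dr\right)ds,\qquad t_0,t\in I.$$

(b) By part (a), we may assume that a competing structure has $\tilde H=H$ on $I$. Since $\mathcal X$ is connected, it suffices to show that $\tilde g_x=g_x$ on a dense set. Note that the preimage under $g$ of a dense open subset of $\mathbb R^J$ is open and dense in $\mathcal X$, by Assumption 2.

Under (R2), there are dates $t_1,\dots,t_J\in I$ such that $\det[P_j(H(t_i)-\theta)]_{i,j}$ is nonzero at some $\theta$. By analyticity, it is nonzero at $\theta=g(x)$ for a dense set of $x$. At each such $x$, equation (3) at these $J$ dates determines $g_x$.

Under (R1), choose $t_1,\dots,t_J\in I$ such that the vectors $H'(t_i)$ form a basis of $\mathbb R^J$. For a dense set of $x\in\mathcal X_0$, all the matrices $R_u(H(t_i)-g(x))$ have rank $J$. Fix such an $x$. Applying (9) to both structures at $(t_i,x)$ gives

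$$\tilde R_u\,\tilde g_x=R_u\,g_x,\qquad\tilde R_u\,H'(t_i)=R_u\,H'(t_i),$$

where $\tilde R_u$ is evaluated at $H(t_i)-\tilde g(x)$. The first equation shows that $\tilde R_u$ has rank $J$. If $z\in\mathbb R^d$ solves $g_xz=H'(t_i)$, the two equations give $\tilde R_u\big(\tilde g_xz-H'(t_i)\big)=0$, and so $\tilde g_xz=g_xz$. As $i$ varies, these solutions $z$ span $\mathbb R^d$. Hence $\tilde g_x=g_x$.

(c) Since (R1) fails, we may normalize $H_1=H_2$ on $I$. Since (R2) fails, the derivative of $P_2/P_1$ in the direction $(1,1)$ vanishes on an open set, and by analyticity on $\mathbb R^2$.

The construction in Case (B) of Proposition 3 therefore applies with $\mathcal V=\mathbb R$. We may take $\eta(v)=e^{-v^2}/2$, because $\delta$ remains bounded. It yields a structure that satisfies Assumption 2, generates the same data on $I$, and has $\tilde g-g$ nonconstant. The functions $\pi$, $\Psi$, and $\tilde S$ are analytic. Moreover,

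$$\lim_{u_2\to-\infty}\tilde S(u_1,u_2)=\Pr\big(\varepsilon_1>u_1+\delta_1(+\infty)\big),$$

and similarly for the second error. The new marginal distributions are thus translates of the old ones, and Assumption 4 holds. ∎

**Remark 1 (Large support).** In part (a), analyticity serves only to pass from the set $H(t)-g(\mathcal X_0)$ to all of $\mathbb R^J$. If $g(\mathcal X_0)=\mathbb R^J$, part (a) therefore holds without it.

### 2.5 Identification of the Mixed Proportional Hazards Model

Let $V\in(0,\infty)^J$ be a vector of frailties, independent of $X$, with an arbitrary joint distribution. Suppose that, given $(X,V)$, the latent times are independent with hazards $\Lambda_j'(t)\phi_j(X)V_j$. Then (1) holds with $H_j=\log\Lambda_j$, $g_j=-\log\phi_j$, and

$$S(u)=E\Big[\exp\Big(-\sum_{j}V_je^{u_j}\Big)\Big].$$

On the complex domain $\{|\operatorname{Im}u_j|<\pi/2\text{ for all }j\}$, the integrand is holomorphic and bounded by one. Hence $S$ is analytic, and the same argument applies to its marginals. Since $V_j>0$, we also have $P_j>0$. Assumptions 1(a) and 4 thus hold for every frailty distribution.

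**Corollary 1.** *Consider mixed proportional hazards models satisfying Assumption 1(b) and (c), and suppose that the true model satisfies Assumption 2. Impose no moment condition on $V$. The joint distribution of $(T_1,\dots,T_J)$ given $X=x$ is identified for every $x\in\mathcal X$ in each of the following cases:*

*(a) $J=2$, and $T$ and $D$ are dependent given $X=x$ for at least one $x\in\mathcal X$.*

*(b) No product $\prod_j\Lambda_j^{a_j}$ with $a\in\mathbb R^J\setminus\{0\}$ is constant in $t$.*

*(c) Condition (R2) holds on $(0,\infty)$.*

*Proof.* If $J=2$ and both (R1) and (R2) fail on $(0,\infty)$, then (5) shows that $\rho(\cdot,x)$ is constant for every $x$. Case (a) excludes this. Case (b) is (R1). Theorem 2 therefore applies in all three cases. After a change of the form (4), two observationally equivalent models share $H$ and $g$. Their error survivor functions are analytic and agree on an open set, so they coincide. ∎

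In this model, the scale in (4) replaces $(\Lambda_j,\phi_j)$ by $(\Lambda_j^{a_j},\phi_j^{a_j})$. This is the indeterminacy described by Ridder (1990), and it does not affect the distribution of the latent times. Under the conditions of Corollary 1, finite frailty means are needed only to fix these exponents. The example in Subsection 2.2 shows that the condition in (a) cannot be dropped.

### 2.6 Comparison to Existing Identification Approaches

First, Heckman and Honoré (1989) and Abbring and van den Berg (2003) recover $g$ from a limit at zero and obtain $H$ afterward. We reverse the order, which removes the need for the limit. We do require more smoothness than they do, because we differentiate in the covariates and use second derivatives of $H$ and $S$.

Second, Lee and Lewbel (2013) base their argument on identity (3) with $H_j=\log$, and (R2) is the counterpart of their rank condition. Our Step 2 follows their reasoning. When the $H_j$ are unknown, (3) is bilinear in the unknown functions, and Step 1 and Theorem 2(a) resolve this difficulty. Condition (R1) and the converse results have no counterpart in that argument. Lee (2006) allows unknown transformations but takes the regression functions to be linear.

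Third, the elimination of an unknown error distribution by comparing derivatives comes from the literature on single-equation transformation models (Horowitz, 1996; Ekeland, Heckman, and Nesheim, 2004; Chiappori, Komunjer, and Kristensen, 2015). There, one ratio of derivatives separates into a function of the outcome and a function of the covariates. With competing risks, the ratio no longer separates, and equations (7) and (10) take its place.

## 3 Concluding Remarks

For two risks, we have characterized identification of the Heckman–Honoré model by an observable property of the odds of the two causes. Outside two conditional independence cases, neither a restriction at zero duration nor a large support is needed. In those cases the model is not identified without further assumptions.

Three limitations remain. First, for three or more risks, our conditions are sufficient, and we do not claim that they are necessary. Under analyticity, the unresolved case is the one in which (R1) and (R2) both fail. Second, Assumption 2 requires at least as many continuous covariates as risks. Third, we have not studied estimation. Equations (3) and (10) involve only interior durations and suggest least squares estimators, whose properties remain to be established.

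## Appendix A: Proofs

### A.1 Proof of Lemma 1

*(ii) implies (iii).* The set $\mathcal X_0\setminus\mathcal X_1$ contains a nonempty open set. Its image under $g$ contains an open rectangle $\Theta$, on which $q=q(\theta)$. By (6), $H'(t)^\top\nabla q(\theta)=0$ for all $t$ and all $\theta\in\Theta$. If $\nabla q$ vanishes on $\Theta$, then (A) holds. Otherwise a fixed nonzero vector is orthogonal to every $H'(t)$, and (B) holds.

*(iii) implies (i).* Apply (5) on $O=g^{-1}(\Theta)$.

*(i) implies (ii).* Shrink $O$ so that $O\subset\mathcal X_0$. It suffices to show that $q_t=0$ for $\theta$ in the open set $g(O)$. If $\rho$ depends on $t$ alone, then $q_\theta=0$ there, and (6) gives the result.

If $\rho$ depends on $x$ alone, then $q(t,\theta)=r(\theta)H_1'(t)/H_2'(t)$ on $g(O)$, for a positive continuously differentiable function $r$. We show that $H_2'/H_1'$ is constant. Fix $\theta\in g(O)$ and write $\nabla\log r(\theta)=(k_1,-k_2)^\top$. Equation (6) becomes

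$$\big(\log(H_2'/H_1')\big)'=k_1H_1'-k_2H_2'.$$

Let $E_k(s):=e^{ks}/k$ for $k\ne0$, and let $E_0(s):=s$. Integrating twice gives

$$E_{k_2}(H_2(t))=C\,E_{k_1}(H_1(t))+C',\qquad C>0.$$

The range of $E_k$ is $(0,\infty)$, $\mathbb R$, or $(-\infty,0)$, according as $k$ is positive, zero, or negative. Both $H_j$ are onto $\mathbb R$, and the two sides must have the same range. Hence either $k_1=k_2=0$, or $k_1k_2>0$ and $C'=0$. In both cases $H_2$ is an affine function of $H_1$. ∎

### A.2 Proof of Lemma 2

We use two classical results.

- *Sard's theorem.* If a continuously differentiable map $F:\mathbb R^J\to\mathbb R^J$ has an everywhere singular Jacobian, its image has measure zero.
- *The Poincaré–Miranda theorem* (Miranda, 1940). A continuous map $F$ from a closed box in $\mathbb R^J$ to $\mathbb R^J$ attains the value $y$ if, for each $k$, $F_k\le y_k$ on one of the two faces orthogonal to the $k$th axis and $F_k\ge y_k$ on the other.

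Relabel the risks so that $\lambda_1\ne0$, and define

$$F_1:=S,\qquad F_k:=\log P_k-\frac{\lambda_k}{\lambda_1}\log P_1,\quad k=2,\dots,J.$$

The map $F$ is the composition of $R$ with a linear surjection whose kernel is spanned by $(0,\lambda^\top)^\top$. Hence $F_u(u)$ is nonsingular exactly when $\Delta_\lambda(u)\ne0$. By Sard's theorem, it suffices to show that the image of $F$ contains a box of positive volume.

Let $p_j$ be the density of $\varepsilon_j$. The formula

$$P_j(u)=\lim_{s\downarrow0}s^{-1}\Pr\big(u_j<\varepsilon_j\le u_j+s,\ \varepsilon_k>u_k\text{ for }k\ne j\big)$$

shows that

$$P_j\text{ is nonincreasing in each }u_k\text{ with }k\ne j,\qquad 0<P_j(u)\le p_j(u_j). \tag{11}$$

Since $p_1>0$, we can choose $\xi$ so negative that $S(0,\xi,\dots,\xi)>\Pr(\varepsilon_1>1)$. On the set $\mathcal C:=[0,1]\times(-\infty,\xi]^{J-1}$, (11) gives

$$0<\min_{s\in[0,1]}P_1(s,\xi,\dots,\xi)\le P_1(u)\le\max_{s\in[0,1]}p_1(s).$$

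Thus there is a finite $K$ such that $|(\lambda_k/\lambda_1)\log P_1|\le K$ on $\mathcal C$ for every $k\ge2$.

For $k\ge2$, put $\bar y_k:=\log P_k(1,\xi,\dots,\xi)-K$. Since $p_k$ is integrable, there is $\xi_k<\xi$ with $\log p_k(\xi_k)+K\le\bar y_k-1$. Consider the box $\mathcal B:=[0,1]\times\prod_{k\ge2}[\xi_k,\xi]\subset\mathcal C$. By (11) and the monotonicity of $S$, the following bounds hold on its faces:

$$\begin{aligned}
F_1&\ge S(0,\xi,\dots,\xi)&&\text{where }u_1=0,&\qquad F_1&\le\Pr(\varepsilon_1>1)&&\text{where }u_1=1,\\
F_k&\ge\bar y_k&&\text{where }u_k=\xi,&\qquad F_k&\le\bar y_k-1&&\text{where }u_k=\xi_k.
\end{aligned}$$

By the Poincaré–Miranda theorem, $F(\mathcal B)$ contains

$$\big[\Pr(\varepsilon_1>1),\;S(0,\xi,\dots,\xi)\big]\times\prod_{k\ge2}[\bar y_k-1,\;\bar y_k],$$

which has positive volume. ∎
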